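# Almost-Hermitian Random Matrices with an Arbitrary Hermitian Part: Eigenvalue Density and Universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complex eigenvalues of $H+i\sqrt s\,A$ at weak non-Hermiticity without restricting the ensemble of the Hermitian matrix $H$. If the trace of the resolvent of $H$ converges on the scale of the level spacing, these eigenvalues converge to the zeros of an explicit random entire function. The independent Hermitian matrix $A$ may be unitarily invariant or, if $H$ is delocalized, a Wigner matrix with four moments. We find the density of the zeros for every limiting spectrum of $H$. Sine-process levels give the Fyodorov–Khoruzhenko–Sommers law, which proves its predicted validity for non-Gaussian invariant ensembles with regular one-cut potentials. Poisson levels give a different law, obtained as a single contour integral.

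---

Matrices with a small anti-Hermitian part describe open quantum systems whose resonance widths are comparable with the level spacing. The closed system may be chaotic, integrable or localized, and its level statistics differ accordingly. The theory of almost-Hermitian random matrices has dealt almost entirely with the chaotic case.

That theory began with Fyodorov, Khoruzhenko and Sommers (FKS) [1]. They took independent $N\times N$ matrices $\hat H,\hat A$ from the Gaussian unitary ensemble (GUE), with entries of variance $1/N$, and formed

$$\hat J=\hat H+i\alpha N^{-1/2}\hat A. \tag{1}$$

Let $\varrho$ be the limiting density of $\hat H$ at a bulk energy $E$. In units of the level spacing, Eq. (1) becomes

$$J=H+i\sqrt s\,A, \tag{2}$$

where $H=N\varrho(\hat H-E)$, $A=\sqrt N\hat A$ and $s=\alpha^2\varrho^2$. With $g_s(y)=(2\pi s)^{-1/2}e^{-y^2/2s}$, their formula for the limiting density of the eigenvalues $z=x+iy$ is

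$$\rho_{\rm FKS}(y)=g_s(y)\int_0^1\cosh(2\pi ty)\,e^{-2\pi^2st^2}dt. \tag{3}$$

They later found [2] that the whole limiting process is determinantal, with kernel

$$\sqrt{g_s(y)g_s(y')}\int_{-\pi}^{\pi}e^{-2su^2+iu(z-\bar z')}\frac{du}{2\pi}. \tag{4}$$

They also predicted Eq. (3) for independent entries and for the invariant ensembles $e^{-N\operatorname{Tr}V}$, on the basis of heuristic supersymmetry arguments [1,3].

Akemann, Cikovic and Venker [4] proved convergence to (4) for the Gaussian model and its trace-constrained variants. Almost-Hermitian Coulomb gases are treated in [5], and Bender [6] found the Gaussian edge limit. The result closest to ours is Osman's [7]. He obtained (4) for Wigner matrices with sufficiently smooth densities, and for pairs that satisfy a multi-resolvent local law once a Gaussian component is added. All these bulk theorems lead to (4). We know of no proof for a pair of non-Gaussian invariant ensembles, and of no counterpart of Eq. (3) for general level statistics.

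Here we determine the limit of the spectrum of (2), and its density, as functions of the limiting spectrum of $H$, whatever that spectrum is. No Gaussian component or smoothness is required.

To state the assumptions, let $\mathcal N$ be the set of functions

$$m(z)=b+\sum_j\Big(\frac1{x_j-z}-\frac{x_j}{1+x_j^2}\Big),\qquad b,x_j\in\mathbb R,\quad \sum_j\frac1{1+x_j^2}<\infty, \tag{5}$$

with the topology of locally uniform convergence in the upper half-plane. The poles $x_j$ may repeat. Fix $s>0$, and let $H=H_N$ be any random or deterministic Hermitian matrices such that, for some real constants $c_N$,

$$m_N(z):=\operatorname{Tr}(H-z)^{-1}-c_N\longrightarrow m(z)\quad\text{in law}, \tag{6}$$

where $m\in\mathcal N$ has infinitely many poles. The Hermitian matrix $A$ is independent of $H$ and is of one of two types.

**(W)** The entries $A_{ab}$, $a\le b$, are independent and centred, with $\mathbb E|A_{ab}|^4\le K$. For $a<b$, $\mathbb E|A_{ab}|^2=1$ and $\mathbb EA_{ab}^2=0$. In this case we assume the delocalization condition $\max_a\operatorname{Im}[(H-i)^{-1}]_{aa}\to0$ in probability, at any rate.

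**(U)** The law of $A$ is invariant under unitary conjugation. In probability, $N^{-1}\operatorname{Tr}A\to0$ and $N^{-2}\operatorname{Tr}A^2\to1$, and $\mathbb P(\|A\|\le K\sqrt N)\to1$. In this case we take $c_N=0$ and assume nothing about the eigenvectors of $H$.

Perturbation theory shows why (6) is the natural hypothesis. Write $H=U\operatorname{diag}(x_j)U^*$ and $X=U^*AU$. To second order,

$$z_j\approx x_j+i\sqrt s\,X_{jj}+s\sum_{k\ne j}\frac{|X_{jk}|^2}{x_k-x_j}.$$

Distant levels thus produce a real shift, which the trace of the resolvent records. The sum is not absolutely convergent as $N\to\infty$, so the mean of $|X_{jk}|^2$ must be separated from its fluctuation. We shall do this exactly, to all orders, in the characteristic polynomial.

Expanding that polynomial in orthogonal minors is an idea of Bordenave, Chafaï and García-Zelada [8], who used it for i.i.d. matrices outside the spectrum; see also [9]. Entire functions as local limits of characteristic polynomials appear in [10].

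By Skorokhod's theorem and conditioning, it suffices to treat deterministic $H$ and, in case (U), a deterministic spectrum of $A$. Below, $q,q'$ are standard real Gaussians and $r$ is exponential with mean one. These three variables are independent of each other and of everything else, and $\langle\cdot\rangle$ denotes the average over them. We write $[L]=\{1,\dots,L\}$.

With $m\in\mathcal N$ and a finite set $I$ of indices we associate the entire functions

$$\zeta(w)=e^{-m(i)(w-i)}\prod_j\Big(1-\frac{w-i}{x_j-i}\Big)e^{(w-i)/(x_j-i)},\qquad \zeta_I(w)=\frac{\zeta(w)}{\prod_{j\in I}(x_j-w)}. \tag{7}$$

Then $\zeta'/\zeta=-m$ and $|\zeta(\bar w)|=|\zeta(w)|$. A superscript $N$ marks objects built from $m_N$. In particular,

$$\zeta^N(w)=e^{c_N(w-i)}\frac{\det(H-w)}{\det(H-i)}.$$

When $m_N\to m$, the measures $\sum_j(1+x_j^2)^{-1}\delta_{x_j}$ converge vaguely, and their masses $\operatorname{Im}m_N(i)$ converge too. We can therefore label the eigenvalues so that

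$$x_j^N\to x_j\ \text{ for each }j,\qquad \lim_{L\to\infty}\sup_N\sum_{j>L}(x_j^N)^{-2}=0. \tag{8}$$

Bound $|(1-t)e^t|$ by $e^{2|t|}$ for $j\le L$ and by $e^{|t|^2/2}$ for $j>L$. It follows that $\zeta_I^N\to\zeta_I$ locally uniformly and that, for every $\varepsilon>0$,

$$|\zeta_I^N(w)|\le C_{\varepsilon,|I|}\,e^{\varepsilon|w|^2}, \tag{9}$$

uniformly in $N$ and in $I$ of a given size.

Now define the Wick-ordered minors

$$[X]_I=\langle\det(X_{II}+q\mathbf 1)\rangle,\qquad [X]_\emptyset=1.$$

For instance, $[X]_{\{1,2\}}=X_{11}X_{22}-(|X_{12}|^2-1)$. The law of $-q+iq'$ is rotation invariant, so a polynomial in this variable averages to its value at zero. Hence

$$\det(J-z)=\big\langle\det\big(\operatorname{diag}(x^N_j)-z-\sqrt s\,q+i\sqrt s\,(X+q')\big)\big\rangle .$$

Expand in principal minors, and absorb the factor $e^{-c_N\sqrt s\,q}$ by shifting $q$. This gives the exact identity

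$$\frac{\det(J-sc_N-z)}{\det(H-i)}=e^{-c_N(z-i)-sc_N^2/2}F_N(z), \tag{10}$$

where

$$F_N(z)=\sum_{I\subset[N]}f_I^N(z)\,[X]_I,\qquad f_I(z)=(i\sqrt s)^{|I|}\big\langle\zeta_I(z+\sqrt s\,q)\big\rangle. \tag{11}$$

To bound the coefficients, fix $T>0$ and put $w_r=\operatorname{Re}w+i\sqrt{(\operatorname{Im}w)^2+Tr}$. Since $\langle r^k\rangle=k!$,

$$\sum_IT^{|I|}|I|!\,|\zeta_I(w)|^2=\Big\langle|\zeta(w)|^2\prod_j\Big(1+\frac{Tr}{|x_j-w|^2}\Big)\Big\rangle=\langle|\zeta(w_r)|^2\rangle .$$

Restricting the sum to $I\ni j$ inserts the factor $Tr/(|x_j-w|^2+Tr)$. This factor is at most $4|w_r|^2/x_j^2$, as one sees by treating $|x_j|\ge2|w|$ and $|x_j|<2|w|$ separately. Jensen's inequality and Eq. (9) now give, for every $T$,

$$\sum_IT^{|I|}|I|!\,|f_I^N(z)|^2\le C,\qquad \sum_{I\not\subset[L]}T^{|I|}|I|!\,|f_I^N(z)|^2\le C\sum_{j>L}(x_j^N)^{-2}. \tag{12}$$

The constant is uniform in $N$, in $L$ and in $z$ in a compact set. The same bounds hold for the limit $m$.

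We next bound the random factors in case (W). Let $Z$ be a matrix of $N^2$ independent standard complex Gaussians, and consider polynomials of degree at most one in each $Z_{ab}$. Define a linear map $\mathcal W$ on them as follows. In each monomial, replace every pair $Z_{ab}Z_{ba}$, $a<b$, by $|A_{ab}|^2-1$, and every remaining $Z_{ab}$ by $A_{ab}$.

Let $M$ be a fixed matrix and $B=M+A$. In the permutation expansion of $\det(M+Z)$, the map $\mathcal W$ gives each 2-cycle the signed weight $1-B_{ab}B_{ba}$. Every other cycle receives its usual weight in $\det B$. A set $S$ has $\langle q^{|S|}\rangle$ perfect matchings, so

$$\mathcal W\det(M+Z)=\sum_S\langle q^{|S|}\rangle\det B_{S^cS^c}=\langle\det(M+A+q)\rangle .$$

Taking $M=U\operatorname{diag}(t_j)U^*$ and comparing coefficients of $\prod_{j\notin I}t_j$, we obtain $\mathcal W\det(U^*ZU)_{II}=[X]_I$.

For a single pair $a<b$, the variables $A_{ab}$, $A_{ba}$ and $|A_{ab}|^2-1$ are centred. With $T=3K$ this gives

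$$\mathbb E\big|d_0+d_1A_{ab}+d_2A_{ba}+d_3(|A_{ab}|^2-1)\big|^2\le|d_0|^2+T|d_1|^2+T|d_2|^2+T^2|d_3|^2 .$$

Likewise $\mathbb E|d_0+d_1A_{aa}|^2\le|d_0|^2+T|d_1|^2$. A tensor product of Hilbert space contractions is a contraction, so independence yields $\mathbb E|\mathcal Wp|^2\le\mathbb E|p(\sqrt TZ)|^2$ for each of our polynomials $p$. The matrix $U^*ZU$ has the law of $Z$, whose principal minors are orthogonal with second moments $|I|!$. Therefore, for every unitary $U$ and all coefficients $d_I$,

$$\mathbb E\Big|\sum_Id_I[X]_I\Big|^2\le\sum_I(3K)^{|I|}|I|!\,|d_I|^2. \tag{13}$$

Let $G$ be an infinite GUE matrix with entries of variance one. The variables $1,G_{ab},G_{ba},|G_{ab}|^2-1$ are orthonormal, so for $G$ the map $\mathcal W$ is an isometry:

$$\mathbb E\,[G]_I[G]_{I'}=\delta_{II'}\,|I|!. \tag{14}$$

By Eq. (12), the series over finite sets

$$F(z)=\sum_I(i\sqrt s)^{|I|}\big\langle\zeta_I(z+\sqrt s\,q)\big\rangle\,[G]_I \tag{15}$$

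converges in $L^2$, uniformly on compact sets. It defines a random entire function, because the supremum of an analytic function on a disc is controlled by its $L^2$ norm on a larger disc.

Almost surely $F\not\equiv0$. Indeed, $\langle f_\emptyset(z+i\sqrt s\,q')\rangle=\zeta(z)$, so we can fix $z$ with $\mathbb EF(z)=f_\emptyset(z)\ne0$. For each $L$, $F(z)$ is a polynomial of bounded degree in the real coordinates of the $L\times L$ corner of $G$, with coefficients depending on the other entries. Up to a null set, $F(z)=0$ exactly when all these coefficients vanish. This event is thus independent of every corner, and has probability zero or one. Probability one is excluded by $\mathbb EF(z)\neq0$.

Let $F_{N,L}$ be the part of the sum (11) with $I\subset[L]$. Since $f_I^N\to f_I$, convergence in law of $F_N$ to $F$ follows from two facts. The first is that every fixed corner of $X$ converges in law to the corresponding corner of $G$. The second is that, for every $R$,

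$$\lim_{L\to\infty}\limsup_{N\to\infty}\sup_{|z|\le R}\mathbb E|F_N(z)-F_{N,L}(z)|^2=0. \tag{16}$$

In case (W), Eq. (16) follows from (8), (12) and (13). For the corners, note that the delocalization condition gives $\|u_j\|_\infty\to0$ for each fixed column $u_j$ of $U$. If $B$ is a Hermitian $L\times L$ matrix, then $\operatorname{Tr}BX_{[L][L]}=\operatorname{Tr}\tilde BA$ with $\tilde B=\sum B_{jk}u_ju_k^*$. We have

$$\max_{a,b}|\tilde B_{ab}|\to0,\qquad\sum_a\tilde B_{aa}^2\to0,\qquad\sum_{a,b}|\tilde B_{ab}|^2=\operatorname{Tr}B^2.$$

By Lyapunov's theorem the limit is a centred Gaussian of variance $\operatorname{Tr}B^2$, as required.

In case (U), $X$ has the law of $V\Gamma V^*$, where $V$ is Haar distributed and $\Gamma=\operatorname{diag}(\gamma_a)$ is the spectrum of $A$. The convergence of the corners is classical [12] and is seen as follows. The first $L$ rows of $V$ can be written as $(YY^*)^{-1/2}Y$, where $Y$ is an $L\times N$ standard complex Gaussian matrix with columns $y_a$. Then $YY^*/N\to\mathbf 1$. The sum $\sum_a(\gamma_a/N)(y_ay_a^*-\mathbf 1)$ converges to GUE by Lyapunov's theorem, and $\operatorname{Tr}\Gamma/N\to0$.

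To prove (16) in this case we need a moment bound. Let $|I|=k$. We have

$$\mathbb EX_{11}^2=\frac{(\operatorname{Tr}\Gamma)^2+\operatorname{Tr}\Gamma^2}{N(N+1)},\qquad \mathbb E|X_{12}|^2\le\frac{\operatorname{Tr}\Gamma^2}{N(N-1)},$$

so the Hilbert–Schmidt norm $\|X_{II}\|_{\rm HS}$ has mean at most $Ck$. It is also a $2K\sqrt N$-Lipschitz function of $V$. A $\Lambda$-Lipschitz function on $U(N)$ deviates from its mean by $t$ with probability at most $2e^{-cNt^2/\Lambda^2}$ [13, Theorem 5.17]. Hence all moments of a fixed corner converge, and $\|X_{II}+q\|_{\rm HS}$ has $L^{2k}$ norm at most $Ck$. The inequality $|\det B|^2\le(\|B\|_{\rm HS}^2/k)^k$ then gives

$$\mathbb E[X]_I^2\le(Ck)^k .$$

By permutation invariance, $\mathbb E[X]_I[X]_{I'}=\mu_N(\nu)$ depends only on $\nu=(|I\cap I'|,|I\setminus I'|,|I'\setminus I|)$. With $n=2\nu_0+\nu_1+\nu_2$, we have shown that

$$|\mu_N(\nu)|\le(Cn)^{n/2},\qquad \mu_N(\nu)\to\mathbb E[G]_I[G]_{I'}. \tag{17}$$

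Fix $L$, let $L_1,L_2\in\{L,N\}$, and put $w=z+\sqrt s\,q$, $w'=z+\sqrt s\,q'$. Grouping the pairs $(I,I')$ by $\nu$ gives

$$\mathbb E\,F_{N,L_1}(z)\overline{F_{N,L_2}(z)}=\sum_\nu\mu_N(\nu)\,s^{n/2}\,i^{\nu_1-\nu_2}\langle\Theta_\nu\rangle. \tag{18}$$

Here $\Theta_\nu$ is the coefficient of $t_0^{\nu_0}t_1^{\nu_1}t_2^{\nu_2}$ in

$$\Theta=\zeta^N(w)\overline{\zeta^N(w')}\prod_j(1+t_0a_jb_j+t_1a_j+t_2b_j),\qquad a_j=\frac{1_{j\le L_1}}{x^N_j-w},\quad b_j=\frac{1_{j\le L_2}}{x^N_j-\bar w'}.$$

Take $|t_0|=R^2$ and $|t_1|=|t_2|=R$. For $j>L$, the $j$th factor multiplied by $(x_j^N-w)(x_j^N-\bar w')$ is a monic quadratic in $x_j^N$, the same for all such $j$. Its roots $\omega_1,\omega_2$ are $O(|w|+|w'|+R)$. Thus $|\Theta|$ is at most $|\zeta^N_{[L]}(\omega_1)\zeta^N_{[L]}(\omega_2)|$ times a fixed polynomial in $|w|+|w'|+R$. By Eq. (9),

$$|\Theta|\le C_{\varepsilon,L}\,e^{\varepsilon(|w|^2+|w'|^2+R^2)}.$$

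Cauchy's estimate with $R^2=n/\varepsilon$ gives $\langle|\Theta_\nu|\rangle\le C_{\varepsilon,L}(e\varepsilon/n)^{n/2}$ for small $\varepsilon$, locally uniformly in $z$. Together with (17), this dominates the terms of (18) by a summable sequence independent of $N$. So replacing $X$ by the $N\times N$ corner of $G$ changes (18) by $o(1)$. For $G$, Eq. (16) follows from (12) and (14). It therefore holds for $X$.

Equation (10) and Hurwitz's theorem now give our first result.

> *Under (6) and either (W) or (U), the eigenvalues of $J-sc_N$ converge in law, as a point process in $\mathbb C$, to the zeros of the function (15), with $G$ independent of $m$. The limit depends only on $s$ and on the law of $m$.*

We turn to the density of these zeros. Fix a deterministic $m$. Since the limit depends only on $m$, we may take $A$ from the GUE and choose any deterministic $H$ satisfying (6) with $c_N=0$. Such $H$ exist. Take $x_1,\dots,x_L$ as eigenvalues, and supply the missing real constant $b'$, if it is nonzero, by $n$ eigenvalues at $n/b'$, with $n$ growing sufficiently fast in $L$.

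We count eigenvectors by the Kac–Rice formula, which here amounts to a partial Schur decomposition [14,7]. For a unit vector $u$, put $x_u=u^*Hu$, and let $H_u,J_u$ be the compressions of $H,J$ to $u^\perp$. Eigenvectors are the zeros of

$$u\longmapsto(H-x_u)u+i\sqrt s\,(1-uu^*)Au .$$

At a zero with eigenvalue $z$, the Jacobian is $|\det(J_u-z)|^2$. The blocks $u^*Au$, $(1-uu^*)Au$ and $A_u$ are independent and Gaussian. Thus, for nonnegative $\varphi$,

$$\mathbb E\sum_k\varphi(z_k,J_{u_k})=\int_{\mathbb CP^{N-1}}\frac{e^{-\|(H-x_u)u\|^2/s}}{(\pi s)^{N-1}}\,du\int dy\,g_s(y)\,\mathbb E\big[|\det(J_u-z)|^2\varphi(z,J_u)\big], \tag{19}$$

where $z=x_u+iy$ and $du$ has total mass $\pi^{N-1}/(N-1)!$.

Fix any $h>0$ and introduce two quadratics, with $\beta,\gamma$ real:

$$P(t)=(t-z-\sqrt s\,q)(t-\bar z-\sqrt s\,q')+sr=(t-w_1)(t-w_2),$$

$$Q(t)=(t-x)^2+2i\beta(t-x)+h+i\gamma=(t-v_1)(t-v_2).$$

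Equations (11) and (14), with $|I|!=\langle r^{|I|}\rangle$, give $\mathbb E|\det(J_u-z)|^2=\langle\det P(H_u)\rangle$. Write $\zeta_j=\zeta_{\{j\}}$, and let $s\tau_j$ be the squared moduli of the coordinates of $u$ in the eigenbasis of $H$. These are uniformly distributed on the simplex, and

$$\det(H_u-w)=s\det(H-i)\sum_j\tau_j\zeta^N_j(w).$$

The mean density at finite $N$ is therefore

$$s\,g_s(y)\det(H-i)^2\int_{\mathbb R_+^N}d\tau\;\delta\Big(\sum\tau_j-\frac1s\Big)\delta\Big(\sum\tau_jd_j\Big)e^{-\sum\tau_jd_j^2}\sum_{j,k}\tau_j\tau_k\langle\zeta^N_j(w_1)\zeta^N_k(w_2)\rangle,$$

where $d_j=x_j^N-x$. Insert $1=e^{h/s-h\sum\tau_j}$ and apply Fourier inversion to the two constraints. Each $\tau_j$ is then integrated against $e^{-\tau_jQ(x_j^N)}$. Since $\prod_jQ(x^N_j)=\det(H-i)^2\zeta^N(v_1)\zeta^N(v_2)$, the density equals $\rho_{m_N}(z)$, where

$$\boxed{\;\rho_m(z)=\frac{s\,g_s(y)}{2\pi^2}\iint_{\mathbb R^2}d\beta\,d\gamma\;\frac{e^{(h+i\gamma)/s}}{\zeta(v_1)\zeta(v_2)}\sum_{j,k}\frac{(1+\delta_{jk})\,\langle\zeta_j(w_1)\zeta_k(w_2)\rangle}{Q(x_j)\,Q(x_k)}\;} \tag{20}$$

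One estimate justifies both the inversion and the limit $N\to\infty$. We have

$$|\zeta^N(v_1)\zeta^N(v_2)|=|\zeta^N(x+i\sqrt h)|^2\prod_j\frac{|Q(x_j^N)|}{d_j^2+h},$$

and every factor of the product is at least one. Fix four indices with distinct limits $x_j$. For large $N$, at least three of them satisfy $|\gamma+2\beta d_j|\ge c(|\beta|+|\gamma|)$. With Eq. (9), this bounds the integrand of (20) by $C(1+|\beta|+|\gamma|)^{-3}$. The tails of the double sum are uniformly small by (8) and (9). Hence $\rho_{m_N}\to\rho_m$ locally uniformly.

To identify $\rho_m$ as the density of the limiting process, we must show that the number $n(J)$ of eigenvalues in a fixed disc $D$ is uniformly integrable. Take $\varphi=1_D(z)1\{n(J_u)\ge M\}$ in (19), so that the left side is $\mathbb E[n(J);\,n(J)>M]$.

The eigenvalues of $H_u$ interlace those of $H$. The resolvent traces at $i$ therefore differ by at most $\pi$, and the tail bound in (8) is inherited. So for any choice $u=u_N$, a subsequence of the matrices $H_u$ satisfies (6) with $c_N=0$. Our first result then gives

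$$\lim_{M\to\infty}\limsup_{N\to\infty}\sup_u\mathbb P(n(J_u)\ge M)=0 .$$

Moreover, $[G]_I$ lies in the Wiener chaos of order $|I|$. Gaussian hypercontractivity [15] states that $\|\sum_kY_k\|_4^2\le\sum_k3^k\|Y_k\|_2^2$ when $Y_k$ lies in the $k$th chaos. Combining this with (12) and the same subsequence argument, we get, uniformly in $u$ and $z\in D$,

$$\|\det(J_u-z)\|_4\le C|\det(H_u-i)|\le C|\det(H-i)| .$$

By the Cauchy–Schwarz inequality, the inner expectation in (19) is at most $C|\det(H-i)|^2\,\mathbb P(n(J_u)\ge M)^{1/2}$. The remaining integral is $O(|\det(H-i)|^{-2})$, by the Fourier computation above without the double sum. This proves uniform integrability, and with it our main formula.

> *For every $m\in\mathcal N$ with infinitely many poles, the mean density of the zeros of (15) is given by Eq. (20), for any $h>0$. For random $m$ it is $\mathbb E\rho_m$.*

Formula (20) can be averaged explicitly for uncorrelated levels. This is the anti-Hermitian counterpart of the Poisson-to-GUE transition studied in [16]. Let $(x_j)$ be a Poisson process of unit intensity, and let $m(z)=\lim_L\sum_{|x_j|\le L}(x_j-z)^{-1}$. By stationarity we may set $x=0$. Put

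$$\mathcal R=\frac{\zeta(w_1)\zeta(w_2)}{\zeta(v_1)\zeta(v_2)}=\lim_{L\to\infty}\prod_{|x_j|\le L}\frac{P(x_j)}{Q(x_j)} .$$

The identity $\mathbb E\prod f(x_j)=\exp\int(f-1)$ shows that the partial products are bounded in $L^2$ and that $\mathbb E\mathcal R=\exp\big({\rm p.v.}\!\int(P/Q-1)\big)$. By the Mecke formula [17], the Poisson average of the double sum in (20), divided by $\zeta(v_1)\zeta(v_2)$, is

$$\Big\langle\mathbb E\mathcal R\,\Big[\int\frac{t-w_1}{Q(t)^2}dt\int\frac{t-w_2}{Q(t)^2}dt+2\int\frac{dt}{Q(t)^3}\Big]\Big\rangle. \tag{21}$$

The averages may be interchanged when $h$ is large. To see this, put

$$\omega=\tfrac12(|w_1|^2+|w_2|^2),\qquad a=\tfrac12\operatorname{Re}(w_1+w_2),\qquad\theta(t)=1-\frac{t^2+h}{|Q(t)|}\in[0,1].$$

From $|P(t)|\le t^2-2at+\omega$ and $a^2\le\omega$ we get

$$\frac{|P|}{|Q|}-1\le-\frac\theta2+\frac{3\omega-2at}{t^2+h},\qquad\text{so}\qquad \mathbb E|\mathcal R|\le\exp\Big(\frac{3\pi\omega}{\sqrt h}-\frac12\int\theta\Big).$$

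If $\Lambda=|\beta|+|\gamma|\ge h$, then $\theta\ge1/10$ on one of the intervals $\pm[1,\sqrt\Lambda]$. Also $\omega\le C(1+q^2+q'^2+r)$, with $C$ independent of $h$. The version of (21) with absolute values is at most $C\langle(1+\omega)\mathbb E|\mathcal R|\rangle$, which is therefore integrable in $\beta,\gamma$.

Write $Q(t)=(t+i\beta)^2+\kappa^2$, where $\kappa^2=h+\beta^2+i\gamma$ and $\operatorname{Re}\kappa>|\beta|$. The integrals of $Q^{-1},Q^{-2},Q^{-3}$ are $\pi/\kappa$, $\pi/(2\kappa^3)$ and $3\pi/(8\kappa^5)$. Terms odd in $t+i\beta$ integrate to zero. Hence (21) equals

$$e^{-\pi\kappa}\Big(\frac{\pi^2}{4\kappa^6}\,\partial_\lambda+\frac{3\pi}{4\kappa^5}\Big)\big\langle e^{\lambda P(-i\beta)}\big\rangle\Big|_{\lambda=\pi/\kappa}.$$

Averaging over the independent variables $q+q'$, $q-q'$ and $r$ gives

$$\big\langle e^{\lambda P(-i\beta)}\big\rangle=(1-\lambda s)^{-3/2}(1+\lambda s)^{-1/2}\exp\Big(-\frac{\lambda\beta^2}{1-\lambda s}+\frac{\lambda y^2}{1+\lambda s}\Big).$$

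For fixed $\beta$, move the $\gamma$-contour to $\operatorname{Re}\kappa^2=h$. This is allowed because $|\lambda|s<1/2$ for large $h$ and $e^{-\pi\kappa}$ decays. Since $e^{(h+i\gamma)/s}=e^{(\kappa^2-\beta^2)/s}$, the $\beta$-integral is now Gaussian:

$$\Psi(\lambda):=\int\frac{d\beta}\pi\,e^{-\beta^2/s}\big\langle e^{\lambda P(-i\beta)}\big\rangle=\sqrt{\frac s\pi}\;\frac{e^{\lambda y^2/(1+\lambda s)}}{(1-\lambda s)\sqrt{1+\lambda s}} .$$

The two remaining terms combine into a derivative:

$$\mathbb E\rho_m=-\frac{\pi s}2\,g_s(y)\int\frac{d\kappa}{2\pi i}\,e^{\kappa^2/s-\pi\kappa}\,\frac d{d\kappa}\Big[\kappa^{-3}\Psi\Big(\frac\pi\kappa\Big)\Big].$$

We integrate by parts, deform the contour to a vertical line, and put $\kappa=\pi st$. The density for Poisson levels is

$$\boxed{\;\rho_{\rm P}(y)=\frac1{\sqrt2\,\pi s}\int_{2-i\infty}^{2+i\infty}\frac{dt}{2\pi i}\;\frac{t-\frac12}{t^{3/2}(t-1)\sqrt{t+1}}\;\exp\Big[\pi^2s\,t(t-1)-\frac{y^2}{2s}\,\frac{t-1}{t+1}\Big]\;} \tag{22}$$

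with principal branches of the roots.

Let us compare Eq. (22) with Eq. (3). Integrating over $y$ and substituting $u=t(t-1)$ gives

$$\int\rho_{\rm P}\,dy=\frac1{2\sqrt{\pi s}}\int\frac{du}{2\pi i}\,e^{\pi^2su}u^{-3/2}=1,$$

as it should. For the second moment, the integrand acquires the factor $s\,[1+(1+\sqrt{1+4u})/u]$, and

$$\int y^2\rho_{\rm P}\,dy=s+\frac{2\pi^2s^2}3+(\pi s)^{3/2}\,{}_1F_1\Big(-\frac12;2;-\frac{\pi^2s}4\Big).$$

The law (3) is that of $\sqrt s\,q$ plus an independent uniform variable on $[-2\pi s,2\pi s]$, so its second moment is $s+4\pi^2s^2/3$. For small $s$, the correction to first-order perturbation theory is thus of order $s^{3/2}$ for Poisson levels and of order $s^2$ for GUE levels.

For large $s$, put $y=2\pi s+\eta\sqrt s$ and $t=1+\tau/\sqrt s$ with $\operatorname{Re}\tau=1$. The exponent in (22) tends to $\frac32\pi^2\tau^2-\pi\eta\tau$, and its real part is at most $C-\pi^2(\operatorname{Im}\tau)^2$. Dominated convergence gives

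$$4\pi s\,\rho_{\rm P}(y)\to\tfrac12\operatorname{erfc}\big(\eta/\sqrt6\big),\qquad\text{whereas}\qquad4\pi s\,\rho_{\rm FKS}(y)\to\tfrac12\operatorname{erfc}\big(\eta/\sqrt2\big).$$

The boundary of the eigenvalue strip is in the same place for both laws, but it is $\sqrt3$ times wider for Poisson levels. The statistics of $H$ remain visible even as $s\to\infty$.

It remains to verify (6) for concrete ensembles. We follow an argument of Aizenman and Warzel [11]. Suppose that the eigenvalues of $H$ converge in law to an infinite point process $\xi$. Suppose also that, for a deterministic function $\phi(Y)=o(Y)$ and every $\varepsilon>0$,

$$\lim_{Y\to\infty}\limsup_{N\to\infty}\mathbb P\big(|m_N(iY)-\phi(Y)|>\varepsilon\big)=0. \tag{23}$$

Herglotz functions bounded at one point form a compact family, so $m_N$ is tight. Any limit has the form (5) plus a linear term, its poles are distributed as $\xi$, and $m(iY)-\phi(Y)\to0$ in probability. The last property removes the linear term and determines $b$ as a function of the poles. Thus (6) holds, and the law of $m$ depends only on $\phi$ and on the law of $\xi$.

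Now let $\hat H$ have density proportional to $e^{-N\operatorname{Tr}V(\hat H)}$, with $V$ real analytic and one-cut regular in the sense of assumptions (A1)–(A4) of [18]. Let $m_V$ be the Stieltjes transform of the equilibrium density $\varrho$. Theorem 1.1 of Bourgade, Mody and Pain [18] gives, for $E$ in the support and $0<\eta\le\eta_0$,

$$\mathbb E\big|N^{-1}\operatorname{Tr}(\hat H-E-i\eta)^{-1}-m_V(E+i\eta)\big|^2\le C(N\eta)^{-2}. \tag{24}$$

At a bulk energy, this implies (23) with $c_N=0$ and $\phi=c+i\pi$, where $c=\operatorname{Re}m_V(E+i0)/\varrho(E)$. The process $\xi$ is the sine process [19]. The eigenvectors are Haar distributed, so the delocalization condition holds.

By the shift used in Eq. (10), adding $c$ to $m$ translates the zeros of $F$ by $sc$. Up to this translation, the limit is therefore the same as for two GUE matrices at $E=0$. That limit is the process (4) by [4], and it is invariant under real translations. We have proved the following.

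> *For such $\hat H$, at every bulk energy, and for every $A$ of type (W) or (U), the eigenvalues of (2) converge in law to the determinantal process (4). The same is true under (W) or (U) for every $H$ with sine-process statistics that satisfies (23) with $c_N=0$ and $\phi=c+i\pi$.*

In particular, $\hat A$ may come from a second one-cut regular invariant ensemble whose equilibrium measure has mean zero and variance one. The rigidity estimates of [18] show that $\sqrt N\hat A$ is then of type (U). This is the situation of the prediction in [1].

The result also covers complex Wigner matrices $\hat H$ with i.i.d. subgaussian real and imaginary parts, including Bernoulli ones. For these, Eq. (23) follows from the local law without logarithmic corrections of [20], and the sine process and delocalization are established in [21].

If instead $\hat H$ is diagonal with i.i.d. entries having a bounded Hölder density $\varrho$, then $\xi$ is Poisson wherever $\varrho(E)>0$. The mean of $m_N(iY)$ tends to a constant $c+i\pi$, and its variance tends to $\pi/Y$. So (23) holds, and every $A$ of type (U) leads to the density (22).

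In all these examples, the mean distribution of the imaginary parts in a macroscopic window converges as well. Let $Z_j$ be the eigenvalues of (1), and let $\rho$ denote (3) or (22), as appropriate, with $s=\alpha^2\varrho(E)^2$. For bounded continuous $f$,

$$\mathbb E\,\frac1N\sum_jf(\operatorname{Re}Z_j,N\operatorname{Im}Z_j)\longrightarrow\iint f(E,Y)\,\varrho(E)^2\rho\big(\varrho(E)Y\big)\,dE\,dY. \tag{25}$$

To prove this, take nonnegative, continuous, compactly supported $f$ and $\chi$, with $\int\chi=1$. Up to $o(1)$, the left side equals

$$\int dE\;\mathbb E\sum_j\chi\big(N(\operatorname{Re}Z_j-E)\big)f(E,N\operatorname{Im}Z_j).$$

By the local convergence and Fatou's lemma, its lower limit is at least the right side of (25). Both sides integrate $f$ against probability measures, so this inequality forces weak convergence.

The method is not confined to the bulk. At the right edge $E_+$ of an invariant ensemble as above, write $\varrho(E)\sim\ell^{3/2}\pi^{-1}\sqrt{E_+-E}$ and take $H=\ell N^{2/3}(\hat H-E_+)$. Equation (24) gives (23) with $c_N=N^{1/3}m_V(E_+)/\ell$ and $\phi=\sqrt{iY}$, and $\xi$ is the Airy process [19,22]. For $A$ of type (W), the limit is therefore independent of $V$ and of the law of $A$. It is the Gaussian edge limit computed by Bender [6].

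Some questions are left open. For non-Gaussian $A$ we have proved convergence in law and Eq. (25), but not convergence of the local correlation functions, which [7] obtains under its stronger hypotheses. We have also not treated case (U) with unbounded $c_N$, which is needed at a soft edge.

To summarize, the local spectrum at weak non-Hermiticity is determined by the local limit $m$ of the Hermitian resolvent trace. It is the zero set of the function (15), and its density is given by Eq. (20). The law of Fyodorov, Khoruzhenko and Sommers is the case of sine-process levels, and Eq. (22) is its counterpart for uncorrelated levels.

---

[1] Y. V. Fyodorov, B. A. Khoruzhenko and H.-J. Sommers, Phys. Lett. A **226**, 46 (1997); arXiv:cond-mat/9606173.

[2] Y. V. Fyodorov, B. A. Khoruzhenko and H.-J. Sommers, Phys. Rev. Lett. **79**, 557 (1997).

[3] Y. V. Fyodorov, B. A. Khoruzhenko and H.-J. Sommers, Ann. Inst. H. Poincaré Phys. Théor. **68**, 449 (1998).

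[4] G. Akemann, M. Cikovic and M. Venker, Commun. Math. Phys. **362**, 1111 (2018); arXiv:1610.06517.

[5] Y. Ameur and S.-S. Byun, Anal. Math. Phys. **13**, 52 (2023); Y. Ameur, arXiv:2610.25364.

[6] M. Bender, Probab. Theory Relat. Fields **147**, 241 (2010).

[7] M. Osman, *Universality for weakly non-Hermitian matrices: bulk limit*, arXiv:2310.15001.

[8] C. Bordenave, D. Chafaï and D. García-Zelada, Probab. Theory Relat. Fields **182**, 1163 (2022).

[9] Q. François and D. García-Zelada, arXiv:2306.16720; G. Vianna, arXiv:2608.27641.

[10] R. Chhaibi, J. Najnudel and A. Nikeghbali, Invent. Math. **207**, 23 (2017); T. Assiotis, Adv. Math. **410**, 108701 (2022).

[11] M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015); arXiv:1312.7769.

[12] G. Olshanski and A. Vershik, Amer. Math. Soc. Transl. Ser. 2 **175**, 137 (1996).

[13] E. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019).

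[14] A. Edelman, E. Kostlan and M. Shub, J. Amer. Math. Soc. **7**, 247 (1994); Y. V. Fyodorov, arXiv:2506.21058.

[15] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chapter 5.

[16] H. Kunz and B. Shapiro, Phys. Rev. E **58**, 400 (1998).

[17] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chapter 4.

[18] P. Bourgade, K. Mody and M. Pain, Commun. Math. Phys. **390**, 1017 (2022); arXiv:2103.06841.

[19] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, Commun. Pure Appl. Math. **52**, 1335 (1999).

[20] C. Cacciapuoti, A. Maltsev and B. Schlein, Probab. Theory Relat. Fields **163**, 1 (2015); arXiv:1311.0326.

[21] T. Tao and V. Vu, Electron. J. Probab. **16**, 2104 (2011); L. Erdős, H.-T. Yau and J. Yin, Adv. Math. **229**, 1435 (2012).

[22] P. Bourgade, L. Erdős and H.-T. Yau, Commun. Math. Phys. **332**, 261 (2014).
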